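\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\Fb}{F_{\mathrm{bif}}}

\begin{document}

\title{A sharp transition window and infinitely many pitchfork tongues\\
in the massless limit of the Duffing oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaros and Perlikowski found numerically that two features of the forced
double-well Duffing oscillator, the boundary of intra-well motion and the
pitchfork tongues, approach the fold amplitude $\Fb$ as the mass $m$ tends to
zero. We prove both observations and determine the global dynamics near this
limit. With $\e=\omega\sqrt m$, the transition is centered on an amplitude
$F_*(\e)$, which we expand to all orders. It occupies a window of width
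$e^{-(\kappa+o(1))/\e}$, and the exponent $\kappa$ is explicit and sharp. Below
the window every solution converges to one of three periodic orbits. Above it a
single symmetric orbit attracts every solution. Inside it there is a horseshoe
on at least $C/\e$ symbols. The pitchfork tongues are infinite in number: for
every winding number, connected sets of pitchfork points extend all the way to
$(m,F)=(0,\Fb)$. The number of winding numbers present at a given mass is
asymptotic to $\nu_*/(\omega\sqrt m)$, with an explicit constant $\nu_*$.
\end{abstract}

\maketitle

\section{Introduction}

The forced Duffing equation is a basic test case for the theory of nonlinear
oscillations~\cite{holmes,kovacic}. Computations show that its bifurcation curves
come in long, regular sequences, which can be ordered by the number of turns that
perturbations make around a periodic orbit~\cite{parlitz,englisch}.

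In the double-well version, a solution may stay in one well or travel between
the two. Jaros and Perlikowski~\cite{jp} recently studied this alternative for
\begin{equation}
m\ddot x+c\dot x-x+x^3=F\cos\omega t,\qquad c=\gamma\sqrt m,
\label{eq:main}
\end{equation}
with $\gamma=0.2$. At $m=0$ the equation is a cubic, and a double root first
appears at $F=\Fb=2\sqrt3/9$. Their simulations indicate that the boundary $F_c$
of stable intra-well motion satisfies $F_c-\Fb\propto\sqrt m$. They also followed
several tongues of pitchfork bifurcations toward $(m,F)=(0,\Fb)$. Both findings
are numerical. They leave open how many tongues there are, how they reach the
limit point, and what other motions exist nearby.

Small mass is equivalent to slow forcing, for which a good deal is known. The
low-frequency oscillator was simulated in Ref.~\cite{zukovic}. For first-order
equations the change from intra-well to inter-well motion is called a dynamic
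phase transition~\cite{tome}, and it is shifted from the static fold by an amount
proportional to the frequency~\cite{bk99,ryvkine}. Ritchie, Karabacak and
Sieber~\cite{ritchie} gave the leading shift for a generic fold in any dimension.
The borderline solution is a canard, that is, a solution which follows an
unstable branch~\cite{benoit,krupa}. These results concern a scalar equation or
one passage near the fold. The closest work with inertia is that of Berglund and
Kunz~\cite{bk97}. For a symmetric potential swept through a pitchfork, they showed
that spiraling into a well after a delayed jump makes the return map oscillate and
can produce chaos. The same mechanism operates here. Canards also generate
horseshoes in other forced oscillators~\cite{kristiansen}.

In this work we treat Eq.~\eqref{eq:main} rigorously, for all initial conditions
and every fixed $0<\gamma\le2$. The transition takes place at
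\begin{equation}
F_*=\frac{2\sqrt3}{9}+\frac{c\omega}{3}+\frac{\sqrt3}{27}\,m\omega^2
+\frac{25\sqrt3}{324}\,c^2\omega^2+O(\omega^3m^{3/2}).
\label{eq:exp}
\end{equation}
The term $c\omega/3$ agrees with the local criterion of Ref.~\cite{ritchie}, and
the series is a canard expansion of the usual kind. Our main results are global.
Theorem~\ref{th:out} classifies all motions outside an exponentially thin window
around $F_*$. Theorem~\ref{th:in} finds chaos and asymmetric inter-well states
inside the window, which shows that its exponent is optimal.
Theorem~\ref{th:tongues} constructs infinitely many pitchfork tongues ending at
$(0,\Fb)$ and counts them. No step relies on simulation.

\section{The massless limit}

\subsection{Scaling and root branches}

Fix $0<\gamma\le2$ and any $\bar F>\Fb$, and let $0\le F\le\bar F$. Put
$\tau=t/\sqrt m$, $\e=\omega\sqrt m$ and $\theta=\omega t=\e\tau$. Then
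\begin{equation}
x''+\gamma x'+f(x)=F\cos\theta,\qquad f(x)=x^3-x,
\label{eq:fast}
\end{equation}
where primes on solutions mean $d/d\tau$. We write $z=(x,x')$ as a function of
the phase $\theta$. A solution is \emph{symmetric} if
$x(\theta+\pi)=-x(\theta)$. Symmetric solutions are the fixed points of the map
$S:z(-\pi/2)\mapsto-z(\pi/2)$, and $S^2$ is the period map.

The function $L=\frac12(x'+\gamma x/2)^2+\frac14x^4-(\frac12+\frac{\gamma^2}8)x^2$
satisfies $L'\le\mathrm{const}-\gamma L/2$. A large sublevel set of $L$ is
therefore an absorbing disk $\mathcal B$, independent of $\e$ and $F$, which $S$
maps into its interior. Hence $\deg(\mathrm{id}-S,\mathcal B)=1$, and a symmetric
solution exists. All solutions considered below lie in $\mathcal B$.

The energy $E=\frac12x'^2+\frac14x^4-\frac12x^2-Fx\cos\theta$ obeys
$E'=-\gamma x'^2+\e Fx\sin\theta$. On any bounded interval of phases this gives
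$\int x'^2d\tau=O(1)$, and so
\begin{equation}
\int|x'|\,d\tau=O(\e^{-1/2}).
\label{eq:var}
\end{equation}

The \emph{frozen equation} is Eq.~\eqref{eq:fast} with $\theta$ held constant.
Its equilibria are the roots $x_-\le x_0\le x_+$ of $f(x)=F\cos\theta$. For
$F=\Fb$ and $0\le\theta\le\pi$,
\begin{equation}
x_+=\tfrac2{\sqrt3}\cos\tfrac\theta3,\qquad
x_0=\tfrac2{\sqrt3}\cos\tfrac{\theta-2\pi}3,\qquad
x_-=\tfrac2{\sqrt3}\cos\tfrac{\theta+2\pi}3 .
\end{equation}
The roots are even in $\theta$, and $x_-(\theta-\pi)=-x_+(\theta)$. Set
$q_0=f'(x_0)\in[-1,0]$ and $q_+=f'(x_+)=1+2\cos(2\theta/3)$. The right well
changes from a focus to a node at the phase
\begin{equation}
s_N=\tfrac32\arccos\tfrac{\gamma^2-4}{8}\in[3\pi/4,\pi),
\end{equation}
where $q_+=\gamma^2/4$ and $x_+=\xi:=[(1+\gamma^2/4)/3]^{1/2}$. Note that
$1/\sqrt3<\xi<1$. We call $|x|\le\xi$ \emph{the strip}.

With $\lambda(q)=\operatorname{Re}\bigl(-\gamma/2+\sqrt{\gamma^2/4-q}\,\bigr)$,
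define the accumulated repulsion, attraction and rotation,
\begin{equation}
R(s)=\int_0^s\lambda(q_0)\,d\theta,\qquad
A(s)=-\int_s^\pi\lambda(q_+)\,d\theta,\qquad
\Phi(s)=\int_s^\pi\sqrt{\max(q_+-\gamma^2/4,\,0)}\,d\theta .
\end{equation}
The function $\Lambda=R-A$ increases strictly and has one zero $s_*\in(0,\pi)$.
The two constants in our results are
\begin{equation}
\kappa=A(s_N),\qquad \nu_*=\frac{\Phi(s_*)}{2\pi}.
\label{eq:const}
\end{equation}

On $[s_N,\pi]$ the function $q_+$ is convex, so it lies below its chord. Hence
\[
\kappa\le\frac\gamma2(\pi-s_N)\int_0^1\bigl(1-\sqrt{1-u}\,\bigr)\,du\le\frac\pi{12}.
\]
Moreover $\lambda(q_0)\ge|q_0|/(1+\sqrt2)$ and
$\int_0^{\pi/2}|q_0|\,d\theta=(3\sqrt3-\pi)/2$, so $R(\pi/2)>0.42$. Thus
\begin{equation}
0<\kappa<R(\pi/2).
\label{eq:key}
\end{equation}
In particular $\Lambda(s_N)>0$, so that $s_*<s_N$ and $\nu_*>0$.

Let $x$ and $\tilde x$ solve Eq.~\eqref{eq:fast} with amplitudes $F$ and
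$\tilde F$. For $w=x-\tilde x$, the vector $W=(w,\,w'+\gamma w/2)$ satisfies
\begin{equation}
W'=\begin{pmatrix}-\gamma/2&1\\ \gamma^2/4-q&-\gamma/2\end{pmatrix}W
+\binom0h,\qquad q=x^2+x\tilde x+\tilde x^2-1,
\label{eq:lin}
\end{equation}
with $h=(F-\tilde F)\cos\theta$. For $\tilde x=x$ this is the variational
equation. Let $U(\theta_2,\theta_1)$ be the propagator of the homogeneous system.
While both solutions are in the strip we have $q\le\gamma^2/4$, so $U$ preserves
the quadrant $Q=\{W_1\ge0,\ W_2\ge0\}$. We use the norm $|W|=|W_1|+|W_2|$, which
is additive on $Q$.

\subsection{Convergence to the root branches}

To prove that a property holds for all small $\e$, uniformly in $F$ and in the
solution, we show that every sequence with $\e\to0$ has a subsequence with that
property. We may always assume $F\to F_\infty$. Roots then refer to $F_\infty$,
and a solution \emph{follows} $x_i$ on an interval if $z\to(x_i,0)$ locally
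uniformly there.

\begin{lemma}\label{lem:it}
On a bounded interval of phases, a subsequence follows root branches except at
finitely many phases, where it may jump. Apart from an initial transient, a jump
runs along a frozen heteroclinic orbit from the middle or double root to a simple
outer root, without recrossing its starting value of $x$. An outer root is
followed for as long as it stays simple.

For $F_\infty=\Fb$ the subsequence therefore has a \emph{type} $(s,\sigma)$, with
$0\le s\le\pi$ and $\sigma=\pm$: it follows $x_0$ on $(0,s)$ and $x_\sigma$ on
$(s,\pi)$. We take $\sigma=+$ if $s=\pi$. There is no jump at $\theta=0$ unless
the type is $(0,+)$. A jump to $x_+$ at $s\in(s_N,\pi)$ stays in
$[x_0(s),x_+(s)]$, and hence strictly inside the strip.
\end{lemma}

\begin{proof}
Every limit of $z(\theta_\e+\e\tau)$, with $\theta_\e$ convergent, is a bounded
entire orbit of the frozen equation. Along a nonconstant orbit the frozen energy
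decreases strictly. Such an orbit cannot start at a sink, so it starts at the
middle or double root and ends at a simple outer root. It cannot return to its
starting value of $x$, because its energy is below the potential there.

By Tikhonov's theorem~\cite{tikhonov}, a solution that comes close to a
hyperbolic sink of the frozen equation follows it while it remains hyperbolic.
There is thus at most one jump between consecutive folds, and a diagonal
subsequence fixes its phase. Away from jumps, $z$ is uniformly close to the
equilibria and cannot pass between distinct roots. A jump at $\theta=0$ ends at
$x_+$ and gives the type $(0,+)$.

For the last claim, apply Eq.~\eqref{eq:lin} to $w=x_+-x$ on the heteroclinic
orbit. As $\tau\to-\infty$, $W$ tends to an interior point of $Q$. It stays in
$Q$ while $x$ is in the strip, so $x_0\le x\le x_+<\xi$ throughout.
\end{proof}

Types on other half-periods are defined through the symmetry
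$x(\theta)\mapsto-x(\theta+\pi)$.

For two sequences of solutions with the same $F_\infty$, the coefficient $q$
tends to a limit $\bar q$. This limit equals $f'(x_i)$ where both follow $x_i$,
and it equals $0$ where they follow different roots. The next lemma is a form of
the classical estimates for slowly varying linear systems~\cite{coppel}. The
bound \eqref{eq:var} lets us apply it across jumps.

\begin{lemma}\label{lem:lin}
Let $U=U(\theta_2,\theta_1)$ and $I=\int_{\theta_1}^{\theta_2}\lambda(\bar q)\,d\theta$.
The following hold uniformly for $\theta_1\le\theta_2$ in a bounded interval and
for $|V|=1$.
\begin{enumerate}
\item[(i)] $-\gamma(\theta_2-\theta_1)-I-o(1)\le\e\ln|UV|\le I+o(1)$.
\item[(ii)] If $V\in\pm Q$ and both solutions stay in the strip, then
$\e\ln|UV|=I+o(1)$.
\item[(iii)] The angle $\psi$ defined by $UV=r(\sin\psi,\cos\psi)$ increases by
$\e^{-1}\bigl[\int_{\theta_1}^{\theta_2}\sqrt{\max(\bar q-\gamma^2/4,0)}\,d\theta+o(1)\bigr]$.
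\end{enumerate}
\end{lemma}

\begin{proof}
Remove intervals of total length $\delta$ around the jumps and around the finitely
many phases where $\bar q=\gamma^2/4$. On these intervals $\ln|W|$ and $\psi$
change by $O(\delta/\e)$. On the remaining intervals $\Omega=|q-\gamma^2/4|^{1/2}$
is bounded below, and $Y=e^{\gamma\tau/2}(\Omega W_1,W_2)$ satisfies
\[
Y_1'=\Omega Y_2+(\Omega'/\Omega)Y_1,\qquad
Y_2'=\operatorname{sgn}(\gamma^2/4-q)\,\Omega Y_1 .
\]
By Eq.~\eqref{eq:var}, the term $\Omega'/\Omega$ contributes only $O(\e^{-1/2})$
to logarithms and angles. Where $q>\gamma^2/4$, the rest is a rotation with speed
$\Omega$. Where $q<\gamma^2/4$, the vector $Y$ grows at rate at most $\Omega$,
and for $Y\in Q$ the sum $Y_1+Y_2$ grows at exactly this rate. There the angle
changes by $O(1)$, since $\pm Q$ are invariant. Letting $\e\to0$ and then
$\delta\to0$ gives (ii), (iii) and the upper bound in (i). The lower bound follows
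from $\det U=e^{-\gamma(\theta_2-\theta_1)/\e}$.
\end{proof}

\subsection{The canard amplitude}

Consider the solution with $z(-\pi)=(-2/\sqrt3,0)$, for $F$ in a small fixed
neighborhood of $\Fb$. By Lemma~\ref{lem:it}, $x(\pi/2)\to-1$ if $F_\infty<\Fb$,
and $x(\pi/2)\to1$ if $F_\infty>\Fb$. For small $\e$ we can therefore choose an
amplitude $F_*(\e)$ for which $x(\pi/2)=0$, and $F_*\to\Fb$. Any such choice will
do. Call the solution $X$. It is in neither well at $\pi/2$, so its type has
$s\ge\pi/2$. On $(-\pi,\pi/2)$ it thus follows the smooth curve
\[
X_0(\theta)=\tfrac2{\sqrt3}\cos\tfrac{\theta-2\pi}3 ,
\]
which equals $x_-$ for $\theta<0$ and $x_0$ for $\theta>0$. Write $\mu=F-F_*$.
The following lemma decides on which side a solution leaves this canard.

\begin{lemma}\label{lem:exit}
Let $F\to\Fb$, $s_N-\pi<\alpha<0$, $\kappa_\alpha=A(\pi+\alpha)$,
$0<b<R(\pi/2)$ and $\zeta=\pm1$. Let $W$ be the vector associated with $x-X$.
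Assume one of the following.
\begin{enumerate}
\item[(i)] $x$ follows $x_-$ near $\alpha$, $\zeta\mu\ge e^{-b/\e}$, and $b<\kappa_\alpha$.
\item[(ii)] $x$ follows $x_0$ near $\alpha$, $\zeta=1$, and $\mu\ge e^{-b/\e}$.
\item[(iii)] $x$ follows $x_-$ near $\alpha$, $\zeta W(\alpha)\in Q$,
$|W(\alpha)|\ge e^{-(b-\kappa_\alpha)/\e}$, and $|\mu|\le e^{-b'/\e}$ for some $b'>b$.
\end{enumerate}
Then $x$ has type $(s,\zeta)$ with $R(s)\le b$.
\end{lemma}

\begin{proof}
In case (ii), a jump to $x_+$ at a negative phase gives the type $(0,+)$ at once,
so we exclude it. Choose $\beta\in(\pi/4,\pi/2)$ with $R(\beta)>b$. Let $\theta_e$
be the first phase in $[\alpha,\beta]$ with $|x|=\xi$, or $\beta$ if there is
none. By Lemma~\ref{lem:it}, $\liminf\theta_e\ge\min(s,\beta)$. Put
$B=R(\min(s,\beta))$. Variation of constants gives $W(\theta_e)=H+\mu P$, where
\[
H=U(\theta_e,\alpha)W(\alpha),\qquad
P=\frac1\e\int_\alpha^{\theta_e}U(\theta_e,\theta)\binom01\cos\theta\,d\theta .
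\]
Both $x$ and $X$ are in the strip on $[\alpha,\theta_e]$, and
$\cos\theta\ge\cos\beta>0$ there. Hence $P\in Q$. The rate $\lambda(\bar q)$ is
nonpositive for $\theta<0$, equals $\lambda(q_0)$ on $(0,s)$, and is zero
afterwards. So $\int_\theta^{\theta_e}\lambda(\bar q)$ has maximum $B+o(1)$, and
Lemma~\ref{lem:lin}(ii) yields $|P|=e^{(B+o(1))/\e}$.

In case (i), $|H|\le e^{(B-\kappa_\alpha+o(1))/\e}=o(|\mu P|)$. In case (ii),
$W(\alpha)\to(x_0-x_-)(1,\gamma/2)$, so $H\in Q$. In case (iii), $\zeta H\in Q$ and
$|H|\ge e^{(B-b-o(1))/\e}$, so $|\mu P|=o(|H|)$. In all three cases
\[
|W(\theta_e)|\ge e^{(B-b-o(1))/\e},\qquad
\operatorname{dist}(\zeta W(\theta_e),Q)=o(|W(\theta_e)|).
\]
Since $W$ is bounded, $B\le b$. Therefore $s<\beta$ and $R(s)\le b$.

Both $x_\pm(\beta)$ lie outside the strip, so $x$ leaves the strip before $\beta$.
By Lemma~\ref{lem:it} it leaves through $x=\sigma\xi$. At that moment
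$\sigma W_1$ is positive and bounded away from zero. Hence $\sigma=\zeta$.
\end{proof}

\begin{proposition}\label{prop:exp}
The amplitude $F_*$ has an asymptotic expansion $\Fb+\sum_{k\ge1}F_k\e^k$, with
$F_1=\gamma/3$ and $F_2=\sqrt3/27+25\sqrt3\,\gamma^2/324$.
\end{proposition}

\begin{proof}
Insert $\sum\e^kX_k(\theta)$ and $\Fb+\sum\e^kF_k$ into Eq.~\eqref{eq:fast}. With
$X_{-1}=0$, order $k\ge1$ reads
\begin{equation}
f'(X_0)X_k=F_k\cos\theta-\gamma\,\partial_\theta X_{k-1}-\partial_\theta^2X_{k-2}
-\sum_{\substack{i+j+l=k\\ i,j,l<k}}X_iX_jX_l .
\end{equation}
On $[-\pi/2,\pi/2]$ the factor
$f'(X_0)=-2\theta/\sqrt3+2\theta^2/9+O(\theta^3)$ has a single, simple zero. So
exactly one value of $F_k$ gives a smooth $X_k$. At first order,
\[
F_1=\gamma\,\partial_\theta X_0(0)=\frac\gamma3,\qquad
X_1=\gamma\Bigl[\frac1{18}+\frac{13\sqrt3}{162}\,\theta+O(\theta^2)\Bigr].
\]
At second order, $F_2$ is the value of
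$\partial_\theta^2X_0+\gamma\,\partial_\theta X_1+3X_0X_1^2$ at $\theta=0$. This
equals $\sqrt3/27+(26-1)\sqrt3\,\gamma^2/324$.

Let $X^{(K)}$ and $F^{(K)}$ be the sums up to order $K$. The difference
$X-X^{(K)}$ satisfies Eq.~\eqref{eq:lin} with
$h=(F_*-F^{(K)})\cos\theta+O(\e^{K+1})$. Suppose that
$|F_*-F^{(K)}|/\e^{K+1}\to\infty$ along a sequence. Then
$h=(F_*-F^{(K)})(\cos\theta+o(1))$. The proof of Lemma~\ref{lem:exit}(i) applies
to the pair $X$, $X^{(K)}$ with arbitrarily small $b$. It shows that $X$ has
$s=0$, which contradicts $s\ge\pi/2$.
\end{proof}

Since $\gamma\e=c\omega$ and $\e^2=m\omega^2$, this is Eq.~\eqref{eq:exp}.

\section{Global structure at small mass}

\subsection{Intra-well boundary}

\begin{theorem}\label{th:out}
Let $0<\kappa'<\kappa$. For all sufficiently small $\e$ the following hold.
\begin{enumerate}
\item[(a)] If $0\le F\le F_*-e^{-\kappa'/\e}$, there are exactly three periodic
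solutions. Two are exponentially stable and intra-well, meaning that $x$ never
vanishes. The third is a symmetric saddle. Every solution converges to one of the
three.
\item[(b)] If $F_*+e^{-\kappa'/\e}\le F\le\bar F$, one symmetric inter-well
solution is exponentially stable and attracts every solution.
\end{enumerate}
\end{theorem}

Every boundary point $F_c$ of stable intra-well motion in $[0,\bar F]$ therefore
lies within $e^{-\kappa'/\e}$ of $F_*$ and has the expansion \eqref{eq:exp}. For
the parameters $\gamma=0.2$ and $\omega=0.075$ of Ref.~\cite{jp}, this gives
$F_c-\Fb=0.005\sqrt m+O(m)$.

\begin{proof}
Choose $\alpha\in(s_N-\pi,0)$ with $\kappa_\alpha>\kappa'$. This condition is open,
so $\alpha$ may be moved slightly to avoid a jump.

(b) We show that $\|U(\pi,0)\|\le1/2$ for any two solutions, possibly equal, that
lie in $\mathcal B$ for $\theta\ge-\pi$. By symmetry the same then holds on all
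later half-periods. Comparison with a symmetric solution proves the claim.

If $F_\infty>\Fb$, there is a single root near $\theta=0$. By Lemma~\ref{lem:it},
both solutions follow $x_+$ until it disappears and then follow $x_-$. Thus
$\bar q>0$ almost everywhere, and $I<0$ in Lemma~\ref{lem:lin}.

Let $F_\infty=\Fb$. A solution that follows $x_+$ near $\alpha$ has type $(0,+)$.
Every other solution satisfies case (i) or (ii) of Lemma~\ref{lem:exit} with
$b=\kappa'$. The two types are thus $(s_1,+)$ and $(s_2,+)$ with
$R(s_i)\le\kappa'$. By Eq.~\eqref{eq:key}, $s_i<\pi/2<s_N$. Hence
\[
I=R(\min s_i)-A(\max s_i)\le\kappa'-\kappa<0 .
\]

(a) Let $\mathcal N$ be a small closed disk around $(x_-(\alpha),0)$ inside its
frozen basin. Call a solution \emph{captured} if
$z(\alpha+k\pi)\in(-1)^k\mathcal N$ for some $k$.

Suppose $z(\alpha)\in\mathcal N$. If $F_\infty<\Fb$, the solution follows $x_-$
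throughout. If $F_\infty=\Fb$, Lemma~\ref{lem:exit}(i) gives the type $(s,-)$ with
$R(s)\le\kappa'$. The solution then follows $x_-$ up to $2\pi$, and it stays
negative because $s<\pi/2$. In both cases $z(\alpha+2\pi)\in\mathcal N$. For two
such solutions, the integral $I$ over $[\alpha,\alpha+2\pi]$ is negative. In the
first case this is because $\bar q>0$. In the second, $I\le\kappa'-\kappa_\alpha$.
The period map is thus a contraction of $\mathcal N$. Its fixed point and the
mirror image of that point give two stable intra-well solutions, which attract
all captured solutions.

Now consider solutions that are never captured. If $F_\infty<\Fb$, they follow
$x_0$. If $F_\infty=\Fb$, their type on each half-period is $(s,+)$ with
$s\ge\pi+\alpha>s_N$, since any other type leads to capture. By
Lemma~\ref{lem:it} they stay in the strip. For two of them, $I>0$ on every
half-period. In the first case this is because $\bar q<0$. In the second,
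\[
I=R(\min s_i)-A(\max s_i)\ge R(s_N)-\kappa>0 .
\]
By Lemma~\ref{lem:lin}(ii), a nonzero vector in $\pm Q$ at least doubles on each
half-period. The difference $W$ of two distinct such solutions is bounded, so
$W_1W_2<0$ at all large times. Equation~\eqref{eq:lin} with $q\le\gamma^2/4$ then
gives $|W|'\le-\gamma|W|/2$. All uncaptured solutions therefore converge to one
another.

A symmetric solution changes sign, so it is uncaptured, and it attracts all
uncaptured solutions. Its half-period propagator has nonnegative entries, expands
$Q$, and has determinant below one. Its multipliers thus satisfy
$\rho_1>1>\rho_2>0$.
\end{proof}

\subsection{Width of the transition}

The exponent $\kappa$ cannot be increased in either part of Theorem~\ref{th:out}.

\begin{theorem}\label{th:in}
Let $\kappa''>\kappa$. There is $C>0$ such that, for all sufficiently small $\e$
and all $F$ with $|F-F_*|\le e^{-\kappa''/\e}$, the map $S$ has a compact invariant
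set semiconjugate to the full shift on $N\ge C/\e$ symbols. There are at least $N$
symmetric and $N(N-1)$ asymmetric inter-well solutions with the period of the
forcing.
\end{theorem}

We use the method of stretching along paths~\cite{papini,pireddu}. Let
$\mathcal R$ be a rectangle with two opposite sides marked as its ends, and let
$\mathcal K_1,\dots,\mathcal K_N$ be disjoint compact subsets of it. Suppose that
every path in $\mathcal R$ joining the ends has, for each $i$, a subpath in
$\mathcal K_i$ whose image under a homeomorphism $S$ lies in $\mathcal R$ and joins
the ends. Then $S$ has a compact invariant set semiconjugate to the full shift on
$N$ symbols. Every periodic sequence of symbols is the itinerary of a point with
the same period.

\begin{proof}
At $\theta=\pm\pi/2$ the frozen equation is unforced. Let $\mathcal A$ be the union
of its three equilibria and two heteroclinic orbits. Take a small rectangle
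$\mathcal R=-\mathcal R$ along the unstable direction of the origin. Choose it so
thin that its left and right ends lie in the basins of $x=-1$ and $x=1$. The set
$\mathcal A$ meets $\mathcal R$ in one arc, which joins the ends and avoids the
other two sides.

By Eq.~\eqref{eq:key} we can choose $-\pi/2<\alpha_0<s_N-\pi<\alpha<0$ and $b$ with
\begin{equation}
\kappa+\gamma(\alpha-\alpha_0)<b<\min\{\kappa'',R(\pi/2)\}.
\label{eq:b}
\end{equation}
For $z(-\pi/2)\in\mathcal R$, let $W$ be the vector associated with $x-X$. Let $V$
solve the homogeneous system \eqref{eq:lin} with
\[
V(\alpha_0)=\bigl(\max\{W_1(\alpha_0),\eta\},\,W_2(\alpha_0)\bigr),\qquad
\eta=\tfrac12(x_0-x_-)(\alpha_0)>0 .
\]
Its angle starts in $(0,\pi)$. Let $\chi$ be the angle at the phase $\alpha$. It
is a continuous function on $\mathcal R$.

Put $\Phi_0=\Phi(\pi+\alpha_0)>0$. By Lemma~\ref{lem:lin}(iii),
$\e\chi\to\Phi(\pi+\max\{\hat\theta,\alpha_0\})$ if the solution falls to $x_-$ at
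a phase $\hat\theta<\alpha$, and $\e\chi\to0$ otherwise. In particular, the limit
is $\Phi_0$ on the left end and $0$ on the right end.

Suppose that $\chi=k\pi+\pi/4$ with $\Phi_0/3\le k\pi\e\le2\Phi_0/3$. Then
$\alpha_0<\hat\theta<s_N-\pi$. The solution follows $x_0$ near $\alpha_0$, so
$V(\alpha_0)=W(\alpha_0)$, and it follows $x_-$ near $\alpha$. On
$[\alpha_0,\alpha]$ we have $\lambda(\bar q)\le0$. Lemma~\ref{lem:lin}(i) gives
\[
|V(\alpha)|\ge e^{-[\gamma(\alpha-\alpha_0)+o(1)]/\e},\qquad
|W(\alpha)-V(\alpha)|\le|\mu|\,e^{o(1)/\e}=o(|V(\alpha)|).
\]
Since $V(\alpha)$ points along $(-1)^k(1,1)$, we get $(-1)^kW(\alpha)\in Q$. By
Eq.~\eqref{eq:b} and $\kappa_\alpha<\kappa$, Lemma~\ref{lem:exit}(iii) applies with
$\zeta=(-1)^k$. Hence $z(\pi/2)\to(\zeta,0)$.

For each even $k$ such that $k$ and $k+1$ lie in the above range, put
\[
\mathcal K_k=\{z\in\mathcal R:\ k\pi\le\chi-\pi/4\le(k+1)\pi\}.
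\]
These sets are compact and disjoint, and there are at least $C/\e$ of them. A path
joining the ends of $\mathcal R$ has a subpath in $\mathcal K_k$ that joins the two
extreme values of $\chi$. Its image under $S$ joins small neighborhoods of the two
wells. By the proof of Lemma~\ref{lem:it}, the image also stays within $o(1)$ of
$\mathcal A$. The set $\mathcal A\setminus\operatorname{int}\mathcal R$ consists of
two disjoint compact pieces, one attached to each end. The image must therefore
cross $\mathcal R$ from one end to the other, and the cited theorem applies.

Constant sequences give $N$ symmetric solutions. Sequences of period two give
$N(N-1)$ asymmetric ones. All of them visit the two wells in turn, because a
solution starting in any $\mathcal K_k$ falls to $x_-$ before the phase $\alpha$.
\end{proof}

\subsection{Accumulation of pitchfork tongues}

For a symmetric solution, the variational equation has period $\pi$ in $\theta$.
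Let $M$ be its propagator over this period, and put $D=\det(M-\mathrm{id})$. A
\emph{pitchfork point} is a symmetric solution, together with its parameters
$(\e,F)$, at which $D=0$. The variational equation then has a $\pi$-periodic
solution, which breaks the symmetry. Its \emph{winding number} $n\ge0$ is the
number of turns that this solution makes in one half-period. The winding number is
constant on connected sets of pitchfork points.

\begin{theorem}\label{th:tongues}
Let $\nu_*$ be given by Eq.~\eqref{eq:const}.
\begin{enumerate}
\item[(a)] For each $0<\nu<\nu_*$ there is $\e_0>0$ with the following property.
For every $n\ge1$ there are two disjoint connected sets of pitchfork points with
winding number $n$, each of which meets every level
$0<\e\le\min(\e_0,\nu/n)$. At each such $\e$, asymmetric periodic solutions
branch off at two or more pitchfork points with winding number $n$. For $n=0$ the
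same holds for $0<\e\le\e_0$, with one set and at least one branching point.
\item[(b)] For each $\nu>\nu_*$ and all small $\e$, no pitchfork point has
$n\ge\nu/\e$.
\item[(c)] For each $\kappa'<\kappa$ and all small $\e$, every pitchfork point
satisfies $|F-F_*|<e^{-\kappa'/\e}$.
\end{enumerate}
\end{theorem}

We refer to the pitchfork points with a given $n\ge1$ as the $n$th tongue. All
tongues end at $(m,F)=(0,\Fb)$, and all share the expansion \eqref{eq:exp} to
every order. The number of tongues present at mass $m$ is
\begin{equation}
\frac{1+o(1)}{2\pi\omega\sqrt m}\int_{s_*}^{s_N}
\sqrt{1+2\cos\frac{2\theta}3-\frac{\gamma^2}4}\;d\theta .
\label{eq:count}
\end{equation}

\begin{proof}
Part (c) follows from Theorem~\ref{th:out}, since the symmetric solution is
hyperbolic outside the window. We may therefore assume $F\to\Fb$. A symmetric
solution has type $(s,+)$. Indeed, type $(s,-)$ with $s<\pi$ would make it follow
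$x_-$ on $(\pi,2\pi)$, and hence $x_+$ on $(0,\pi)$. So $\bar q=q_0$ on $(0,s)$
and $\bar q=q_+$ on $(s,\pi)$. Lemma~\ref{lem:lin} shows that
$\e\ln\|M\|\le\Lambda(s)+o(1)$, and that perturbations turn through the angle
$[\Phi(s)+o(1)]/\e$.

(b) At a pitchfork point $\|M\|\ge1$, so $s\ge s_*$. Therefore
$2\pi n\e\to\Phi(s)\le2\pi\nu_*$.

(a) Choose $s_1\in(s_*,s_N)$ with $\Phi(s_1)>2\pi\nu$. Choose
$0<\delta<\pi-s_N$ with $\gamma\delta<\Lambda(s_1)$, and put
$\alpha=s_N+\delta-\pi$. Take $M=U(\alpha+\pi,\alpha)$. Let $\Psi>0$ be the angle
through which the vector $(0,1)$ turns between $\alpha$ and $\alpha+\pi$. It
depends continuously on the symmetric solution and the parameters. We write
$F=\Fb+\gamma\e u$ with $0\le u\le1$.

\emph{The two ends.} At $u=0$, Proposition~\ref{prop:exp} and
Theorem~\ref{th:out}(a) show that the only symmetric solution is the saddle, which
lies in the strip. Thus $\Psi\le\pi/2$ and $D<0$. At $u=1$ we have
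$\mu\sim2\gamma\e/3$. Lemma~\ref{lem:exit} applies with every small $b$ and gives
$s=0$. Thus $\e\Psi\to\Phi(0)>2\pi\nu$.

\emph{The sign of $D$.} We claim that, for small $\e$,
\begin{equation}
\Psi=k\pi,\quad 1\le k\le2\nu/\e+1\qquad\Longrightarrow\qquad(-1)^kD<0 .
\label{eq:sign}
\end{equation}
If $s>s_N$, the solution stays in the strip by Lemma~\ref{lem:it}, and then
$\Psi\le\pi/2$. Hence $s\le s_N$. Also $\Phi(s)=\lim k\pi\e\le2\pi\nu$, so $s>s_1$.

Since $\Psi=k\pi$, the vector $(0,1)$ is an eigenvector of $M$, and its multiplier
$\rho$ has the sign $(-1)^k$. We estimate $|\rho|$ on three intervals. On
$[\alpha,s)$ the solution is in the strip, and Lemma~\ref{lem:lin}(ii) gives the
exponent $R(s)-A(s_N+\delta)$. On $(s,s_N)$ the growth rate is $-\gamma/2$ by
Lemma~\ref{lem:lin}(i). On $(s_N,s_N+\delta)$ it is at least $-\gamma$. Since
$A(s)=\kappa+\gamma(s_N-s)/2$, we obtain
\[
\e\ln|\rho|\ge\Lambda(s)-\gamma\delta-o(1)>0 .
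\]
The other multiplier is $e^{-\gamma\pi/\e}/\rho$, which has modulus below one.
This proves Eq.~\eqref{eq:sign}.

\emph{The connected sets.} Fix $k\ge0$, put $n=\lceil k/2\rceil$, and let
$\e\le\min(\e_0,\nu/n)$, with $\nu/0=\infty$. On the closed set of symmetric
solutions define
\[
G_k=\begin{cases}
-|D|-(k\pi-\Psi),&\Psi<k\pi,\\
(-1)^kD,&k\pi\le\Psi\le(k+1)\pi,\\
|D|+\Psi-(k+1)\pi,&\Psi>(k+1)\pi .
\end{cases}
\]
By Eq.~\eqref{eq:sign}, $G_k$ is continuous. Its zeros are the pitchfork points
with $k\pi<\Psi<(k+1)\pi$. The angles swept by two solutions of a planar linear
system differ by less than $\pi$, so these points have winding number $n$.
Moreover $G_k<0$ at $u=0$ and $G_k>0$ at $u=1$.

Extend $G_k$ continuously to all $(z,u,\e)$, and consider the map
\[
(z,u)\longmapsto\bigl(z-S(z),\,G_k\bigr)\quad\text{on }\mathcal B\times[0,1].
\]
The linear homotopy from $G_k$ to $u-1/2$ creates no zeros on the boundary. The
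map therefore has the same degree as $\mathrm{id}-S$, which is $1$. The
Leray--Schauder continuation theorem~\cite{leray} states that a continuous family
with nonzero degree and no boundary zeros has a connected set of zeros meeting
every level of the parameter. Applied with the parameter $1/\e$, it gives the
required set. The values $k=2n-1$ and $k=2n$ give disjoint sets, because their
ranges of $\Psi$ are disjoint.

\emph{Branching.} Fix $\e$. At a zero of $D$, the derivative of $S$ has the
eigenvalues $-1$ and $-e^{-\gamma\pi/\e}$. Nearby symmetric solutions thus form a
unique analytic branch parametrized by $F$. If $D$ vanished identically on it, the
branch could be continued with $D=0$ down to $u=0$, where $D<0$. So the zeros of
$G_k$ are isolated. Their total degree is $1$, and hence $D$ changes sign at one of
them. At that point the fixed-point index of $S^2$, which is the sign of
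$\det(\mathrm{id}-M^2)=D\det(\mathrm{id}+M)$, changes along the branch. A change of
index forces other fixed points of $S^2$ to bifurcate~\cite{krasnoselskii}. They
are asymmetric, because the symmetric branch is locally unique.
\end{proof}

\section{Conclusions}

For $0<\gamma\le2$ we have proved that the intra-well boundary and the pitchfork
tongues converge to the fold amplitude, as observed in Ref.~\cite{jp}. Both
approach it along the canard curve \eqref{eq:exp}. At small mass, asymmetric
inter-well periodic states and chaos exist only in a window of width
$e^{-(\kappa+o(1))/\e}$ around this curve, and they are present throughout any
window with a larger exponent. The width is set by the attraction
accumulated after the disappearing well has turned from a focus into a node. The
number of tongues, Eq.~\eqref{eq:count}, is set by the rotation accumulated while
it is still a focus. Mass and frequency enter only through $\e$, so at fixed $F$
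and $\gamma$ the tongue borders in the $(m,\omega)$ plane are exactly curves
$m\omega^2=\mathrm{const}$.

For weak damping, expanding $q_+$ at $\theta=\pi$ gives
$\kappa=\frac{\sqrt3}{48}\gamma^3[1+O(\gamma^2)]$. For $\gamma=0.2$ and
$\omega=0.075$, the ratio $\kappa/\e$ exceeds one only when $m$ is below about
$10^{-5}$. This is consistent with the visible width of the computed tongues at
larger masses. Our theorems are asymptotic, and we have not estimated how small
$\e$ must be. We have also not determined whether each pitchfork is nondegenerate,
or which winding numbers belong to the particular tongues continued to $F=0.7$ in
Ref.~\cite{jp}.

\section*{Data availability}
No data were generated for this work.

\end{document}
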